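\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\wo}{\omega_1}
\newcommand{\MB}{\mathrm{MB}(K_{\omega_1},K_{\omega_1})}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Maker can win the $K_{\omega_1}$-game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Maker-Breaker game $\MB$, two players take transfinitely many turns claiming edges of the complete graph on $\wo$, and Maker wins if she obtains an uncountable complete subgraph. Bowler, Gut, Jo\'o and Pitz showed that Breaker has a winning strategy under the continuum hypothesis and asked whether he has one in ZFC. We answer this negatively: if ZFC is consistent, then so is ZFC together with the statement that Maker has a winning strategy. In our model she can claim a complete graph on a stationary set, even if Breaker takes any finite number of edges in each turn. We also show that Breaker has no winning strategy under the proper forcing axiom, and that he has one after a single Cohen real is added.
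\end{abstract}

\maketitle

\section{Introduction}

Maker-Breaker games on infinite complete graphs are the subject of several recent papers \cite{BEG,BGJP,BGO}. Here we consider the smallest uncountable board, $K_{\wo}$. Turns are indexed by ordinals. In each turn Maker claims an unclaimed edge and then Breaker claims one, until no edge is left. Maker wins the game $\MB$ if her edges contain an uncountable complete graph. Transfinite games of this kind go back to Baumgartner, Galvin, Laver and McKenzie \cite{BGLM} and to Hajnal and Nagy \cite{HN}, under the name of Ramsey games.

On the countable board, Maker can build an infinite complete graph \cite{BEG}. At $\wo$ the corresponding Ramsey statement fails, since Sierpi\'nski \cite{Sie} 2-colored the edges of $K_{\wo}$ without an uncountable monochromatic clique. Bowler, Gut, Jo\'o and Pitz \cite{BGJP} proved that Breaker has a winning strategy in $\MB$ under GCH, and noted that the continuum hypothesis (CH) suffices. They also proved that Maker has one if $\wo$ is measurable. This holds under the axiom of determinacy, but contradicts the axiom of choice. They asked whether Breaker has a winning strategy in ZFC \cite[Question 1.6]{BGJP}, and we know of no later progress on this question.

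We show that the answer is no, and that the winner can even be Maker. In the \emph{finitely biased game}, Breaker may claim any finite number of edges in each turn, and he may vary this number as he likes.

\begin{theorem}\label{thm:main}
Assume CH. There is a proper, $\aleph_2$-c.c.\ forcing extension in which $2^{\aleph_0}=\aleph_2$ and Maker has a strategy in the finitely biased game to claim all edges of a complete graph whose vertex set is stationary in $\wo$.
\end{theorem}

No large cardinals are needed. Together with the result of \cite{BGJP} under CH, this gives the following.

\begin{corollary}
If ZFC is consistent, then the statements ``Maker has a winning strategy in $\MB$'' and ``Breaker has a winning strategy in $\MB$'' are both independent of ZFC.
\end{corollary}

Our plan resembles the method of wish functions, which is due to Arlt and was developed by Bowler, Gut and Ortm\"uller \cite[Theorem 3.5]{BGO}. There Maker never commits to a particular clique. She connects one fresh vertex after another to the graph built so far, each time as a wish function dictates, and K\H{o}nig's lemma finds the clique once the game is over. Our proof has a similar division of labor, and we borrow the name. Our wishes are infinite sets in which the next vertex should get infinitely many neighbors. K\H{o}nig's lemma fails at $\wo$, and our clique is obtained by forcing. Call a graph on $\wo$ \emph{rich} if, for every countably infinite vertex set $A$, all but countably many vertices have infinitely many neighbors in $A$.

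\begin{theorem}\label{thm:forcing}
Assume CH. There is a proper forcing $\bQ$ after which every rich graph of the ground model has a stationary clique. Moreover, $\bQ$ satisfies the isomorphism condition and has the approximation property.
\end{theorem}

The last two properties are defined in Section~\ref{sec:def}. They allow us to iterate $\bQ$. In the final model Maker cannot make her graph rich, because there are too many sets $A$. However, her wishes ensure that each play belongs to some intermediate model and is rich \emph{there}. The next step of the iteration then provides the clique.

The forcing $\bQ$ is a variant of Todor\v{c}evi\'c's forcings for positive partition relations \cite{Tod83,Tod89}, combined with a fast club in the style of Jensen. It differs from these in treating all rich graphs at once. Our proof of its approximation property follows the pattern of the arguments for Y-proper forcings by Chodounsk\'y and Zapletal \cite{CZ}.

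We complement Theorem~\ref{thm:main} by two results on other models. The second shows that the failure of CH alone does not help Maker.

\begin{theorem}\label{thm:other}
\leavevmode
\begin{enumerate}
\item Under the proper forcing axiom (PFA), Breaker has no winning strategy in $\MB$, not even in the finitely biased game.
\item After adding one Cohen real to any model of ZFC, Breaker has a winning strategy in $\MB$.
\end{enumerate}
\end{theorem}

Finally, short arguments show that Theorem~\ref{thm:main} is best possible in three respects.

\begin{proposition}\label{prop:sharp}
The following hold in ZFC.
\begin{enumerate}
\item In $\MB$, Breaker can prevent Maker from claiming a complete graph on a closed unbounded set.
\item If Breaker may claim countably many edges in each turn, he can prevent Maker from claiming a triangle.
\item For $3\le r<\omega$, Breaker wins the unbiased game on $[\wo]^r$ in which Maker's goal is to claim $[X]^r$ for an uncountable set $X$.
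\end{enumerate}
\end{proposition}

\section{Definitions and Notation}\label{sec:def}

Maker is \emph{she} and Breaker is \emph{he}. A vertex is \emph{fresh} as long as no edge at it has been claimed. A \emph{club} is a closed unbounded subset of $\wo$, and $H(\wo)$ is the set of hereditarily countable sets.

We identify a graph on $\wo$ with the sequence $\Gamma=(\Gamma(\alpha))_{\alpha<\wo}$, where $\Gamma(\alpha)\subseteq\alpha$ is the set of smaller neighbors of $\alpha$. Thus $\Gamma$ is rich if and only if for every countably infinite $A\subseteq\wo$, the set $\Gamma(\alpha)\cap A$ is infinite for all sufficiently large $\alpha<\wo$. A \emph{segment of length} $\alpha<\wo$ is a sequence $s=(s(\beta))_{\beta<\alpha}$ with $s(\beta)\subseteq\beta$ for all $\beta$. For example, $\Gamma\res\alpha$ is a segment.

\begin{definition}
A \emph{wish function} $w$ assigns to each segment $s$ of length $\alpha<\wo$ a countable family $w(s)$ of infinite subsets of $\alpha$. A graph $\Gamma$ \emph{satisfies} $w$ if $\Gamma(\alpha)\cap A$ is infinite for all $\alpha<\wo$ and all $A\in w(\Gamma\res\alpha)$.
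\end{definition}

For forcing we follow \cite{Abr}. We write $q\le p$ if $q$ is stronger than $p$, and $\theta$ is always a sufficiently large regular cardinal. For countable $M\prec H(\theta)$ with $\bP\in M$, a condition $q$ is \emph{$(M,\bP)$-generic} if $D\cap M$ is predense below $q$ for every dense $D\subseteq\bP$ in $M$. If such a $q$ lies in the generic filter $G$, then $M[G]\prec H(\theta)[G]$ and $M[G]\cap V=M$. Proper forcings preserve $\wo$ and its stationary subsets.

\begin{definition}
A forcing $\bP$ has the \emph{approximation property} if, in every $\bP$-generic extension of $V$, each $X\subseteq\wo$ with $X\cap\gamma\in V$ for all $\gamma<\wo$ belongs to $V$.
\end{definition}

This is the part of Hamkins' $\wo$-approximation property \cite{Ham} that concerns subsets of $\wo$.

\begin{definition}
A forcing $\bP$ satisfies the \emph{isomorphism condition} if the following holds. Let $M,M'\prec H(\theta)$ be countable with $\bP\in M\cap M'$, let $h\colon(M,\in)\to(M',\in)$ be an isomorphism with $h(\bP)=\bP$, and let $p\in\bP\cap M$. Then there is an $(M,\bP)$-generic $q\le p$ which forces
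\[
r\in\dot G\iff h(r)\in\dot G\qquad\text{for all }r\in\bP\cap M.
\]
\end{definition}

Taking $h$ to be the identity shows that such a forcing is proper. It also satisfies Shelah's $\aleph_2$-p.i.c.\ \cite[Chapter VIII, Definition 2.1]{She}, which makes this demand only for certain pairs $M,M'$.

Note that $M\cap H(\wo)$ and $M'\cap H(\wo)$ are transitive and that $h$ maps the former onto the latter. Hence
\begin{equation}\label{eq:fix}
h\text{ is the identity on }M\cap H(\wo).
\end{equation}

\section{Preliminaries}

We use the following standard facts on iterations. For (i)--(iv) see \cite{Abr,Gol} and \cite[Chapter III]{She}. For (v) see \cite[Chapter VIII, \S2]{She}.

\begin{theorem}\label{thm:facts}
Let $(\bP_\xi,\dot\bQ_\eta:\xi\le\lambda,\ \eta<\lambda)$ be a countable support iteration of proper forcings. Let $G$ be $\bP_\lambda$-generic and let $G_\xi$ be its restriction to $\bP_\xi$.
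\begin{enumerate}
\item $\bP_\lambda$ is proper. For $\xi<\lambda$, the model $V[G]$ is an extension of $V[G_\xi]$ by a countable support iteration with the iterands $\dot\bQ_\eta$, $\xi\le\eta<\lambda$.
\item If $\xi\le\lambda$ has uncountable cofinality, then every hereditarily countable set of $V[G_\xi]$ lies in $V[G_\eta]$ for some $\eta<\xi$.
\item If $\xi\le\lambda$ is a limit, $r\in\bP_\xi$ and $r\res\eta\in G_\eta$ for all $\eta<\xi$, then $r\in G_\xi$.
\item Let $M\prec H(\theta)$ be countable and contain the iteration and the ordinals $\xi<\eta\le\lambda$. Let $q$ be $(M,\bP_\xi)$-generic and let $\dot r$ be a $\bP_\xi$-name such that $q$ forces $\dot r\in\bP_\eta\cap M$ and $\dot r\res\xi\in\dot G_\xi$. Then there is an $(M,\bP_\eta)$-generic $q'$ with $q'\res\xi=q$ which forces $\dot r\in\dot G_\eta$.
\item Suppose that CH holds, $\lambda\le\omega_2$ and each iterand is forced to satisfy the $\aleph_2$-p.i.c. Then $\bP_\lambda$ is $\aleph_2$-c.c., and CH holds in $V[G_\xi]$ for every $\xi\le\lambda$ with $\xi<\omega_2$.
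\end{enumerate}
\end{theorem}

Recall that Hechler forcing is $\sigma$-centered and adds a \emph{dominating real}. This is a function $d\colon\omega\to\omega$ such that every $f\colon\omega\to\omega$ of the ground model satisfies $f(n)\le d(n)$ for all but finitely many $n$. The next lemma is well known.

\begin{lemma}\label{lem:hechler}
Hechler forcing satisfies the isomorphism condition and has the approximation property.
\end{lemma}
\begin{proof}
The conditions are hereditarily countable, and each of them is generic for every $M$ since the forcing is c.c.c. By \eqref{eq:fix}, the choice $q=p$ verifies the isomorphism condition.

Write the forcing as a union of centered sets $P_n$, $n<\omega$. Let $X=\dot X^G\subseteq\wo$ have all proper initial segments in $V$. For each $\gamma<\wo$ pick $p_\gamma\in G$ deciding $\dot X\cap\gamma$. Some $P_n$ contains $p_\gamma$ for uncountably many $\gamma$. As any two members of $P_n$ are compatible, $X=\{\beta:\text{some }p\in P_n\text{ forces }\beta\in\dot X\}\in V$.
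\end{proof}

Countable support iterations are known to preserve the property of adding no branches to a tree with countable levels; see \cite{FS} for a general treatment. We need this for the tree of all bounded subsets of $\wo$, whose levels are uncountable. A dominating real makes up for the difference.

\begin{lemma}\label{lem:iteration}
Consider a countable support iteration of length $\lambda\ge2$ in which each iterand is forced to be proper and to have the approximation property. If $\bP_2$ adds a dominating real, then $\bP_\lambda$ has the approximation property.
\end{lemma}
\begin{proof}
The approximation property is preserved by two-step iterations: a set with all proper initial segments in $V$ lies in the middle model, and therefore in $V$. By induction we may thus assume that $\lambda$ is a limit and that $\bP_\xi$ has the property for all $\xi<\lambda$. Suppose for a contradiction that $p\in\bP_\lambda$ forces that $\dot X\subseteq\wo$ is not in $V$, while $\dot X\cap\gamma\in V$ for all $\gamma<\wo$. Then $p$ forces $\dot X\notin V[\dot G_\xi]$ for every $\xi<\lambda$.

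Let $\xi<\lambda$, let $G_\xi$ be generic and let $r\le p$ lie in the quotient $\bP_\lambda/G_\xi=\{r'\in\bP_\lambda:r'\res\xi\in G_\xi\}$. In $V[G_\xi]$, define
\[
Y(r,\gamma)=\{y\in V:\text{some }r'\le r\text{ in }\bP_\lambda/G_\xi\text{ satisfies }r'\Vdash_{\bP_\lambda}\dot X\cap\gamma=y\}.
\]
We claim that $Y(r,\gamma)$ is infinite for all sufficiently large $\gamma<\wo$. For $\gamma<\gamma'$, the map $y\mapsto y\cap\gamma$ sends $Y(r,\gamma')$ onto $Y(r,\gamma)$, because the conditions deciding $\dot X\cap\gamma'$ are dense below $r$ in the quotient. If the claim fails, all these sets are therefore finite, and their size is constant from some $\gamma_0$ on. Then each member of $Y(r,\gamma_0)$ has a unique extension in $Y(r,\gamma)$ for every $\gamma>\gamma_0$. So a condition below $r$ in the quotient which decides $\dot X\cap\gamma_0$ forces $\dot X\in V[G_\xi]$. This contradiction proves the claim.

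Let $\dot d$ be a $\bP_2$-name for a dominating real. Take a countable $M\prec H(\theta)$ containing the iteration, $p$, $\dot X$ and $\dot d$, and put $\delta=M\cap\wo$. In $V$, fix a bijection $\iota\colon M\to\omega$, a sequence $2=\xi_0<\xi_1<\dots$ in $M\cap\lambda$ which is cofinal in $M\cap\lambda$, and a sequence $\varepsilon_0<\varepsilon_1<\dots$ cofinal in $\delta$. Let $\dot p_{-1}$ be the canonical name for $p$. We construct $(M,\bP_{\xi_n})$-generic conditions $q_n$ and $\bP_{\xi_n}$-names $\dot p_n$ such that $q_{n+1}\res\xi_n=q_n$ and $q_n$ forces:
\begin{enumerate}[label=(\alph*)]
\item $\dot p_n\in\bP_\lambda\cap M$, \ $\dot p_n\le\dot p_{n-1}$ and $\dot p_n\res\xi_n\in\dot G_{\xi_n}$;
\item there are $\gamma\in[\varepsilon_n,\delta)$ and $y\in M$ with $\iota(y)>\dot d(\iota(\gamma))$ and $\dot p_n\Vdash_{\bP_\lambda}\dot X\cap\gamma=y$.
\end{enumerate}
At step $n$, first choose a generic $q_n$ forcing $\dot p_{n-1}\res\xi_n\in\dot G_{\xi_n}$. For $n=0$ this is possible by properness. For $n>0$ we use Theorem~\ref{thm:facts}(iv), so that $q_n\res\xi_{n-1}=q_{n-1}$.

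To define $\dot p_n$, let $G_{\xi_n}$ be generic with $q_n\in G_{\xi_n}$, and let $r\in M$ be the value of $\dot p_{n-1}$. By the claim and the elementarity of $M[G_{\xi_n}]$, there is $\gamma\in[\varepsilon_n,\delta)$ for which $Y(r,\gamma)$ is infinite. Infinitely many members of $Y(r,\gamma)$ lie in $M[G_{\xi_n}]\cap V=M$, so one of them, say $y$, satisfies $\iota(y)>d(\iota(\gamma))$. A witness $r'$ for $y\in Y(r,\gamma)$ can also be found in $M[G_{\xi_n}]\cap V=M$. Let $\dot p_n$ name this witness.

Now let $G$ be a $\bP_\lambda$-generic filter containing $\bigcup_nq_n$, extended trivially to length $\lambda$. Let $p_n$, $X$ and $d$ be the values of the names. By (a), we have $p_n\res\xi_j\in G_{\xi_j}$ for all $j\ge n$, and the support of $p_n$ lies in $M\cap\lambda$. Hence $p_n\in G$ by Theorem~\ref{thm:facts}(iii). In particular $p\in G$, so $x=X\cap\delta$ belongs to $V$. In $V$, define $f\colon\omega\to\omega$ by
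\[
f(\iota(\gamma))=\iota(x\cap\gamma)\qquad\text{whenever }\gamma<\delta\text{ and }x\cap\gamma\in M,
\]
and let $f$ be $0$ elsewhere. By (b), $f$ exceeds $d$ infinitely often, a contradiction.
\end{proof}

\section{Maker's strategy and the clique forcing}

We first show that Maker can satisfy any wish function. Then we construct the forcing of Theorem~\ref{thm:forcing}. The first part uses the same moves as the strategy for $K_{\omega,\wo}$ in \cite[Proposition 3.1]{BGJP}.

\begin{lemma}\label{lem:wish}
For every wish function $w$, Maker has a strategy in the finitely biased game which, during the first $\wo$ turns, produces a graph $\Gamma$ satisfying $w$ and an increasing sequence $(v_\alpha)_{\alpha<\wo}$ of vertices such that
\begin{enumerate}
\item Maker claims $v_\beta v_\alpha$ whenever $\beta\in\Gamma(\alpha)$,
\item the set $\{\delta<\wo:v_\delta=\delta\}$ contains a club.
\end{enumerate}
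\end{lemma}
\begin{proof}
Phase $\alpha<\wo$ consists of the turns $\omega\cdot\alpha+n$ with $n<\omega$. When it begins, $\Gamma\res\alpha$ is defined and only countably many edges have been claimed. Let $v_\alpha$ be the least fresh vertex larger than all $v_\beta$ with $\beta<\alpha$.

If $w(\Gamma\res\alpha)$ is empty, Maker plays arbitrarily in this phase and we put $\Gamma(\alpha)=\emptyset$. Otherwise she fixes a list $(A_n)_{n<\omega}$ of $w(\Gamma\res\alpha)$ in which each member occurs infinitely often. In turn $\omega\cdot\alpha+n$, only finitely many edges at $v_\alpha$ have been claimed. So she can claim an edge $v_{\beta_n}v_\alpha$ with $\beta_n\in A_n$. Put $\Gamma(\alpha)=\{\beta_n:n<\omega\}$. The $\beta_n$ are distinct, so $\Gamma$ satisfies $w$, and (i) holds.

For (ii), consider the limit ordinals $\delta$ such that for all $\alpha<\delta$, the vertex $v_\alpha$ and the ends of all edges claimed in phase $\alpha$ are smaller than $\delta$. These form a club. Such a $\delta$ is fresh when phase $\delta$ begins and equals $\sup_{\alpha<\delta}v_\alpha$. Hence $v_\delta=\delta$.
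\end{proof}

For the rest of this section assume CH. Then $|H(\wo)|=\aleph_1$, and we fix an increasing continuous sequence $(H_\gamma)_{\gamma<\wo}$ of countable elementary submodels of $H(\wo)$ whose union is $H(\wo)$.

\begin{definition}
A \emph{mark} is a quadruple $m=(\delta_m,F_m,t_m,k_m)$ such that
\begin{enumerate}[label=(M\arabic*)]
\item $\delta_m<\wo$ is a limit ordinal and $k_m<\omega$,
\item $F_m$ is a countable family of subsets of $\delta_m$ which is closed under finite intersections and contains $\delta_m\setminus\gamma$ for all $\gamma<\delta_m$,
\item $t_m$ is a segment of length $\delta_m+1$, and $t_m(\delta_m)\cap A$ is infinite for every infinite $A\subseteq\delta_m$ with $A\in H_{\delta_m}$.
\end{enumerate}
A set $C\subseteq\wo$ is \emph{large at $m$} if $\delta_m\in C$ and $C$ includes a member of $F_m$.
\end{definition}

Marks are hereditarily countable. Largeness at $m$ is preserved by supersets and finite intersections, and it depends only on $C\cap(\delta_m+1)$. Informally, a mark $m$ puts $\delta_m$ into clique number $k_m$ of every graph that begins with $t_m$.

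\begin{definition}\label{def:Q}
A condition of $\bQ$ is a pair $p=(a_p,C_p)$, where $a_p$ is a finite set of marks and $C_p$ is a club, such that
\begin{enumerate}[label=(Q\arabic*)]
\item distinct $m,m'\in a_p$ have $\delta_m\neq\delta_{m'}$, and if $\delta_m<\delta_{m'}$, then $m\in H_{\delta_{m'}}$,
\item $C_p$ is large at every $m\in a_p$,
\item if $m,m'\in a_p$ satisfy $\delta_m<\delta_{m'}$, $k_m=k_{m'}$ and $t_m=t_{m'}\res(\delta_m+1)$, then $\delta_m\in t_{m'}(\delta_{m'})$.
\end{enumerate}
We put $q\le p$ if $a_q\supseteq a_p$ and $C_q\subseteq C_p$.
\end{definition}

Call a countable $M\prec H(\theta)$ \emph{suitable} if it contains the sequence $(H_\gamma)_{\gamma<\wo}$. For such an $M$, put
\[
\delta_M=M\cap\wo,\qquad F_M=\{C\cap\delta_M:C\in M\text{ is a club}\},\qquad C_M=\bigcap\{C\in M:C\text{ is a club}\}.
\]
Then $\bQ\in M$ and $M\cap H(\wo)=H_{\delta_M}$, and $C_M$ is a club with minimum $\delta_M$. An \emph{$M$-mark} is a mark $m$ with $\delta_m=\delta_M$ and $F_m=F_M$. There are $M$-marks with any prescribed $k_m$, as we may take $t_m(\alpha)=\alpha$ for all $\alpha\le\delta_M$. A condition $q$ is \emph{$M$-ready} if $a_q$ contains an $M$-mark and $C_q\setminus\delta_M\subseteq C_M$. Extensions of $M$-ready conditions are $M$-ready.

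\begin{lemma}\label{lem:ready}
Let $M$ be suitable and $p\in\bQ\cap M$. Let $m$ be an $M$-mark with $k_m\neq k_{m'}$ for all $m'\in a_p$, and let $C\subseteq C_M$ be a club containing $\delta_M$. Then
\[
q=\big(a_p\cup\{m\},\ (C_p\cap\delta_M)\cup C\big)
\]
is an $M$-ready condition extending $p$.
\end{lemma}
\begin{proof}
The set $C_q$ is a club because $\delta_M\in C$, and $C_q\subseteq C_p$ because $C_M\subseteq C_p$. Since $a_p\subseteq M\cap H(\wo)=H_{\delta_M}$, we have (Q1). The set $C_q$ agrees with $C_p$ below $\delta_M$, so it is large at the marks of $p$. It is large at $m$ because $\delta_M\in C_q$ and $C_p\cap\delta_M\in F_M$. Finally, (Q3) holds by the choice of $k_m$.
\end{proof}

The next lemma is the heart of the construction. Its proof has the same two passes through a tree as \cite[Theorem 3.5]{BGO}. First a property is passed from the leaves to the root, each node inheriting it if enough of its children have it. Then we walk back from the root, staying inside the neighborhoods of the new vertices.

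\begin{lemma}\label{lem:reflect}
Let $M$ be suitable and let $q$ be $M$-ready. There is a family $\cB\in M$ of subsets of $\bQ$ such that for every $D\subseteq\bQ$ with $D\in M$:
\begin{enumerate}
\item if $q\in D$, then $D\in\cB$;
\item if $D\in\cB$, then $q$ is compatible with a member of $D\cap M$.
\end{enumerate}
In particular, every $M$-ready condition is $(M,\bQ)$-generic.
\end{lemma}
\begin{proof}
Put $\delta=\delta_M$ and write $a_q=b\cup\{m_1,\dots,m_n\}$, where $b=\{m\in a_q:\delta_m<\delta\}$ and $\delta=\delta_{m_1}<\dots<\delta_{m_n}$. Abbreviate $\delta_i=\delta_{m_i}$ and $t_i=t_{m_i}$. The mark $m_1$ is an $M$-mark. By (Q1) we have $b\in M$, and by (Q2) there is a club $E\in M$ with $E\cap\delta\subseteq C_q$. We note that
\begin{equation}\label{eq:large}
\text{every club }C\in M\text{ is large at each of }m_1,\dots,m_n.
\end{equation}
For $m_1$ this follows from the definition of $F_M$. For $i>1$, both $C_q$ and $\wo\setminus\delta$ are large at $m_i$, and $C\supseteq C_M\supseteq C_q\setminus\delta$.

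Given $D\subseteq\bQ$, let $S_n(D)$ be the set of tuples $(m'_1,\dots,m'_n)$ of marks such that $E$ is large at every $m'_i$ and some $q'\in D$ has $a_{q'}=b\cup\{m'_1,\dots,m'_n\}$. For $i=n,\dots,1$ and an $(i-1)$-tuple $s$ of marks, put
\[
U_D(s)=\{\delta_{m'}:s^\frown m'\in S_i(D)\},
\]
and let $S_{i-1}(D)$ consist of those $s$ for which $U_D(s)$ is uncountable. Let $\cB$ be the family of all $D$ such that $S_0(D)$ contains the empty tuple. It is defined from $\bQ$, $b$, $E$ and $n$, so $\cB\in M$.

\emph{Proof of} (i). Let $q\in D\in M$. By \eqref{eq:large} applied to $E$, we have $(m_1,\dots,m_n)\in S_n(D)$. Suppose that $(m_1,\dots,m_i)\in S_i(D)$ for some $i\ge1$, and put $s=(m_1,\dots,m_{i-1})$. Let $C$ be the set of limit ordinals $\gamma<\wo$ such that, for every $(i-1)$-tuple $s'\in H_\gamma$ of marks, $U_D(s')$ is either uncountable or a subset of $\gamma$. This is a club and it lies in $M$. So $\delta_i\in C$ by \eqref{eq:large}. Now $s\in H_{\delta_i}$ by (Q1), and $\delta_i\in U_D(s)$. Hence $U_D(s)$ is uncountable, that is, $s\in S_{i-1}(D)$. By downward induction, $D\in\cB$.

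\emph{Proof of} (ii). Let $D\in\cB\cap M$. We choose marks $m'_1,\dots,m'_n\in M$ one after another so that
\begin{equation}\label{eq:walk}
(m'_1,\dots,m'_i)\in S_i(D)\qquad\text{and}\qquad\delta_{m'_i}\in t_1(\delta_1)\cap\dots\cap t_n(\delta_n).
\end{equation}
Suppose that $s=(m'_1,\dots,m'_{i-1})\in S_{i-1}(D)\cap M$ has been chosen. Then $U_D(s)\in M$ is uncountable. The set $A_0$ of its first $\omega$ elements is an infinite subset of $\delta$ and lies in $M\cap H(\wo)=H_{\delta_1}$. For $j=1,\dots,n$ put $A_j=A_{j-1}\cap t_j(\delta_j)$. If $A_{j-1}\in H_{\delta_j}$ is infinite, then $A_j$ is infinite by (M3). If moreover $j<n$, then $A_j\in H_{\delta_{j+1}}$, since this model contains $A_{j-1}$ and, by (Q1), also $m_j$. Thus $A_n$ is infinite. Pick $\gamma\in A_n$. As $\gamma\in U_D(s)\cap M$, elementarity gives a mark $m'_i\in M$ with $\delta_{m'_i}=\gamma$ and $s^\frown m'_i\in S_i(D)$, as required.

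By elementarity again, there is $q'\in D\cap M$ with $a_{q'}=b\cup\{m'_1,\dots,m'_n\}$. We check that $(a_q\cup a_{q'},C_q\cap C_{q'})$ is a condition. For (Q1) and (Q3), only pairs of the form $m'_i,m_j$ need attention. For these, $\delta_{m'_i}<\delta\le\delta_j$ and $m'_i\in H_\delta\subseteq H_{\delta_j}$, while $\delta_{m'_i}\in t_j(\delta_j)$ by \eqref{eq:walk}. For (Q2), the club $C_q$ is large at each $m'_i$, because $E$ is large there and $C_q\supseteq E\cap\delta$. The club $C_{q'}\in M$ is large at each $m_j$ by \eqref{eq:large}. Hence both clubs are large at all marks of $a_q\cup a_{q'}$, and so is their intersection. This proves (ii).

Finally, let $D\in M$ be dense. Every extension of an $M$-ready condition has a further extension in $D$, which is again $M$-ready. By (i) and (ii), that extension is compatible with a member of $D\cap M$. This proves genericity.
\end{proof}

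\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
We verify the three assertions for the forcing $\bQ$ of Definition~\ref{def:Q}.

\emph{The isomorphism condition and properness.} Let $M$, $M'$, $h$ and $p$ be given. By elementarity, $M$ contains a sequence $(H_\gamma)_{\gamma<\wo}$ from which $\bQ$ arises as in Definition~\ref{def:Q}. The lemmas above apply to any such sequence, so we may assume that $M$ is suitable. Put $\delta=\delta_M$. By \eqref{eq:fix}, we have $M'\cap\wo=\delta$, and every $r\in\bQ\cap M$ satisfies
\[
h(r)=(a_r,h(C_r))\qquad\text{and}\qquad h(C_r)\cap\delta=C_r\cap\delta.
\]
Let $C$ be the intersection of all clubs in $M\cup M'$. It is a club with $\delta\in C\subseteq C_M$. Let $q\le p$ be obtained from $C$ by Lemma~\ref{lem:ready}. Then $q$ is $(M,\bQ)$-generic by Lemma~\ref{lem:reflect}. If $q'\le q$ and $r\in\bQ\cap M$, then $C_{q'}\setminus\delta\subseteq C\subseteq C_r\cap h(C_r)$. Hence $q'\le r$ if and only if $q'\le h(r)$. Thus $q$ forces that $r\in\dot G$ if and only if $h(r)\in\dot G$.

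\emph{The approximation property.} Suppose that $p$ forces $\dot X\subseteq\wo$ and $\dot X\cap\gamma\in V$ for all $\gamma<\wo$. It suffices to find an extension of $p$ forcing $\dot X\in V$. Take a suitable $M$ containing $p$ and $\dot X$, and put $\delta=\delta_M$. Choose an $M$-ready $q\le p$ and $x\in V$ with $q\Vdash\dot X\cap\delta=x$. Let $\cB\in M$ be given for $q$ by Lemma~\ref{lem:reflect}. For $y\subseteq\gamma<\wo$, put
\[
D(\gamma,y)=\{r\in\bQ:r\Vdash\dot X\cap\gamma=y\}.
\]
Let $\gamma<\delta$. Since $q$ is generic, it is compatible with a condition in $M$ that decides $\dot X\cap\gamma$, and so $x\cap\gamma\in M$. Lemma~\ref{lem:reflect}(i) gives $D(\gamma,x\cap\gamma)\in\cB$. Conversely, if $y\in M$ and $D(\gamma,y)\in\cB$, then $y=x\cap\gamma$ by Lemma~\ref{lem:reflect}(ii). Therefore the following statement holds in $M$, and hence is true: for each $\gamma<\wo$ there is exactly one $y_\gamma\subseteq\gamma$ with $D(\gamma,y_\gamma)\in\cB$, and $y_\beta=y_\gamma\cap\beta$ whenever $\beta<\gamma$. The set $Y=\bigcup_{\gamma<\wo}y_\gamma$ lies in $M$ and satisfies $Y\cap\delta=x$.

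If $G$ is generic and contains $q$, then $\dot X^G$ and $Y$ both lie in $M[G]$ and agree on $M[G]\cap\wo=\delta$. By elementarity they are equal. So $q\Vdash\dot X=Y$.

\emph{The cliques.} Let $\Gamma\in V$ be rich and let $G$ be generic. For $k<\omega$, put
\[
S_k=\{\delta_m:m\in a_p\text{ for some }p\in G,\ k_m=k\text{ and }t_m=\Gamma\res(\delta_m+1)\}.
\]
Any two marks occurring in $G$ occur in a common condition, so $S_k$ is a clique of $\Gamma$ by (Q3). It remains to show that $S=\bigcup_{k<\omega}S_k$ is stationary, for then so is some $S_k$.

Let $p$ force that $\dot C$ is a club. Take a suitable $M$ containing $p$, $\dot C$ and $\Gamma$, and put $\delta=\delta_M$. Let $A\subseteq\delta$ be an infinite member of $H_\delta\subseteq M$. Since $\Gamma$ is rich, there is $\alpha_0<\wo$ such that $\Gamma(\alpha)\cap A$ is infinite for all $\alpha\ge\alpha_0$. By elementarity we can take $\alpha_0<\delta$, so $\Gamma(\delta)\cap A$ is infinite. Hence $m=(\delta,F_M,\Gamma\res(\delta+1),k)$ is an $M$-mark for every $k$. Choose a $k$ that does not occur in $a_p$. Lemma~\ref{lem:ready} gives an $M$-ready $q\le p$ with $m\in a_q$, and $q$ forces $\delta\in\dot S$. Being generic, $q$ also forces that $\dot C$ is unbounded in $\delta$, and thus that $\delta\in\dot C$.
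\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Assume CH. Let $\bP_{\omega_2}$ be the countable support iteration of length $\omega_2$ which uses the forcing $\bQ$ of Theorem~\ref{thm:forcing} at even stages, including all limit stages, and Hechler forcing at odd stages. Each iterand is computed in the model reached at its stage.

By induction, Theorem~\ref{thm:forcing}, Lemma~\ref{lem:hechler} and Theorem~\ref{thm:facts}(v) show that CH holds at every stage $\xi<\omega_2$, so the iteration is well defined. They also show that $\bP_{\omega_2}$ is $\aleph_2$-c.c. It is proper by Theorem~\ref{thm:facts}(i), so it preserves cardinals and cofinalities.

Let $G$ be generic and write $V_\xi=V[G_\xi]$. By Theorem~\ref{thm:facts}(ii), every real of $V[G]$ lies in some $V_\xi$ with $\xi<\omega_2$. New reals appear at every odd stage, so $2^{\aleph_0}=\aleph_2$ in $V[G]$.

\begin{lemma}\label{lem:capture}
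Let $\Gamma\in V[G]$ be a graph on $\wo$ and let $\xi<\omega_2$. If $\Gamma\res\alpha\in V_\xi$ for all $\alpha<\wo$, then $\Gamma\in V_\xi$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:facts}(i), $V[G]$ is an extension of $V_\xi$ by a countable support iteration of proper forcings with the approximation property. One of the first two iterands is Hechler forcing. By Lemma~\ref{lem:iteration}, this iteration has the approximation property. Fix a bijection $\pi\colon\wo\times\wo\to\wo$ in $V$ and put $X=\{\pi(\beta,\alpha):\beta\in\Gamma(\alpha)\}$. Each $X\cap\gamma$ with $\gamma<\wo$ can be computed from $\pi$ and some $\Gamma\res\alpha$, so it lies in $V_\xi$. Hence $X\in V_\xi$, and therefore $\Gamma\in V_\xi$.
\end{proof}

\begin{lemma}\label{lem:goodwish}
In $V[G]$ there is a wish function $w$ such that every graph satisfying $w$ has a stationary clique.
\end{lemma}
\begin{proof}
Work in $V[G]$. For each $\eta<\omega_2$, use CH in $V_\eta$ to fix an enumeration $(A^\eta_\gamma)_{\gamma<\wo}$ of the countably infinite subsets of $\wo$ that lie in $V_\eta$. For a segment $s$ of length $\alpha$, define by recursion on $\alpha$
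\[
\rho(s)=\min\{\eta<\omega_2:s\in V_\eta\text{ and }\eta>\rho(s\res\beta)\text{ for all }\beta<\alpha\}.
\]
This exists by Theorem~\ref{thm:facts}(ii) and the regularity of $\omega_2$. Put
\[
w(s)=\big\{A^{\rho(s\res\beta)}_\gamma:\beta,\gamma<\alpha\text{ and }A^{\rho(s\res\beta)}_\gamma\subseteq\alpha\big\}.
\]
This is a countable family of infinite subsets of $\alpha$.

Let $\Gamma$ satisfy $w$. The ordinals $\rho_\alpha=\rho(\Gamma\res\alpha)$ increase strictly with $\alpha$, so $\xi=\sup_{\alpha<\wo}\rho_\alpha$ is an ordinal below $\omega_2$ of cofinality $\wo$. Each $\Gamma\res\alpha$ lies in $V_{\rho_\alpha}\subseteq V_\xi$. By Lemma~\ref{lem:capture}, we have $\Gamma\in V_\xi$.

We claim that $\Gamma$ is rich in $V_\xi$. Let $A\in V_\xi$ be a countably infinite subset of $\wo$. By Theorem~\ref{thm:facts}(ii), there is $\beta<\wo$ with $A\in V_{\rho_\beta}$, say $A=A^{\rho_\beta}_\gamma$. For every $\alpha>\max\{\beta,\gamma,\sup A\}$ we have $A\in w(\Gamma\res\alpha)$, so $\Gamma(\alpha)\cap A$ is infinite. This proves the claim.

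Since $\xi$ is a limit, the iterand at stage $\xi$ is the forcing $\bQ$ of $V_\xi$. By Theorem~\ref{thm:forcing}, $\Gamma$ has a stationary clique in $V_{\xi+1}$. The rest of the iteration is proper, so this clique is still stationary in $V[G]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $V[G]$, take $w$ from Lemma~\ref{lem:goodwish}. Maker follows the strategy of Lemma~\ref{lem:wish} for the first $\wo$ turns, and plays arbitrarily if the game lasts longer. However Breaker plays, the resulting graph $\Gamma$ satisfies $w$ and so has a stationary clique $S$. Maker has claimed all edges between the vertices $v_\alpha$ with $\alpha\in S$. By Lemma~\ref{lem:wish}(ii), this vertex set includes the intersection of $S$ with a club, so it is stationary.
\end{proof}

\section{Additional results}

It remains to prove Theorem~\ref{thm:other} and Proposition~\ref{prop:sharp}. We call $\beta\alpha$ a \emph{downward edge at $\alpha$} if $\beta<\alpha$.

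\begin{proof}[Proof of Theorem~\ref{thm:other}]
(i) Assume PFA and let $\sigma$ be a strategy for Breaker. Let $\mathbb C$ be the countably closed collapse of $2^{\aleph_0}$ to $\aleph_1$. It forces CH and adds no countable sequences of ordinals. So in the extension, $\sigma$ is still defined on all positions of countable length.

In this extension, enumerate the countably infinite subsets of $\wo$ as $(A_\gamma)_{\gamma<\wo}$. For a segment $s$ of length $\alpha$, put $w(s)=\{A_\gamma:\gamma<\alpha,\ A_\gamma\subseteq\alpha\}$. Every graph satisfying $w$ is rich. Let $P$ be the sequence of the first $\wo$ turns when Maker follows Lemma~\ref{lem:wish} and Breaker follows $\sigma$. All proper initial segments of $P$ lie in $V$. After forcing further with $\bQ$, there is an increasing sequence $(x_\alpha)_{\alpha<\wo}$ of vertices such that Maker claims all edges $x_\beta x_\alpha$ in $P$.

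Return to $V$. The forcing $\mathbb C*\dot\bQ$ is proper. For $\beta<\alpha<\wo$, the conditions which decide $\dot P\res\alpha$, $\dot x_\beta$, $\dot x_\alpha$ and the turn in which Maker claims $\dot x_\beta\dot x_\alpha$ form a dense set. By PFA, some filter meets all these $\aleph_1$ sets. The values it decides form, in $V$, a sequence of $\wo$ turns in which Breaker follows $\sigma$ and Maker claims an uncountable complete graph. Any continuation of this play is won by Maker, so $\sigma$ is not winning.

(ii) We use the usual way of spreading a Cohen real over $\wo$, as in \cite{Roi}. View the Cohen real as a sequence $(F_n)_{n<\omega}$ with $F_n\in[\omega]^{n+2}$, added by its finite initial segments. By genericity, every infinite subset of $\omega$ in $V$ includes some $F_n$. For $\omega\le\alpha<\wo$, fix a bijection $e_\alpha\colon\omega\to\alpha$ in $V$.

Suppose that Maker has just claimed her $(n+1)$st downward edge at $\alpha\ge\omega$, where $n<\omega$. Then one of the $n+2$ edges from $\alpha$ to $e_\alpha[F_n]$ is not hers. Breaker claims such an edge, unless he already owns one. In all other cases he plays arbitrarily.

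Assume that Maker claims a complete graph on an uncountable set $X$. As Cohen forcing is countable, $X$ has a countably infinite subset $A\in V$. Pick $\alpha\in X$ above $\sup A$. Maker has claimed infinitely many downward edges at $\alpha$, so Breaker owns an edge from $\alpha$ to $e_\alpha[F_n]$ for every $n$. But $e_\alpha^{-1}[A]\in V$ includes some $F_n$. So Breaker owns an edge from $\alpha$ to $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Given a family of disjoint pairs of edges, Breaker can prevent Maker from claiming both members of any pair, by answering each of her moves with its partner whenever possible. We use this in (i) and (iii).

(i) Partition $\wo$ into stationary sets $S_{\beta,\beta'}$ indexed by the pairs $\beta<\beta'<\wo$. For $\alpha\in S_{\beta,\beta'}$ with $\alpha>\beta'$, pair $\beta\alpha$ with $\beta'\alpha$. These pairs are disjoint. If $C$ is a club and $\beta<\beta'$ lie in $C$, then $C$ contains some $\alpha\in S_{\beta,\beta'}$ above $\beta'$. So $C$ spans both members of a pair.

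(ii) When Maker claims a downward edge at $\alpha$, Breaker claims all remaining downward edges at $\alpha$. Then Maker has at most one downward edge at each vertex, whereas a triangle has two at its largest vertex.

(iii) By a theorem of Todor\v{c}evi\'c \cite{Tod87}, there is a coloring $c$ of $[\wo]^2$ with $\aleph_1$ colors that takes every color on every uncountable set. We use as colors the unordered pairs $\{u,u'\}$ of distinct $(r-2)$-subsets of $\wo$. If $\gamma<\alpha$, $c(\{\gamma,\alpha\})=\{u,u'\}$ and $u\cup u'\subseteq\gamma$, pair $u\cup\{\gamma,\alpha\}$ with $u'\cup\{\gamma,\alpha\}$. These pairs are disjoint, since a pair is determined by the two largest elements of either of its members. Given an uncountable $X$, choose distinct $u,u'\in[X]^{r-2}$. The part of $X$ above $u\cup u'$ contains $\gamma<\alpha$ with $c(\{\gamma,\alpha\})=\{u,u'\}$. So $[X]^r$ contains both members of a pair.
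\end{proof}

\section{Open problems}

Each player can have a winning strategy in $\MB$. We do not know whether the third possibility occurs. The same question for $K_{\omega,\wo}$ is \cite[Question 1.5]{BGJP}.

\begin{problem}
Is it consistent with ZFC that neither player has a winning strategy in $\MB$?
\end{problem}

Maker's strategy in Theorem~\ref{thm:main} refers to the intermediate models of our iteration, and we have not derived it from a forcing axiom. By Theorem~\ref{thm:other}(i), a negative answer to the first question below would solve the problem above, relative to the consistency of PFA.

\begin{problem}
Does PFA imply that Maker has a winning strategy in $\MB$? Is Martin's axiom together with $2^{\aleph_0}>\aleph_1$ consistent with a winning strategy for Breaker?
\end{problem}

On the next board, Breaker wins under GCH and Maker wins under the axiom of determinacy \cite{BGJP}. Our forcing relies on countable models and does not reach it.

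\begin{problem}
Is it consistent with ZFC that Maker has a strategy to claim a copy of $K_{\omega_2}$ on the board $K_{\omega_2}$?
\end{problem}

\end{document}
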